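\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RZ}{\R/\Z}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Analyticity of critical points of the M\"obius energy]{A short proof of the analyticity of critical points of the M\"obius energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blatt and Vorderobermeier that critical points of the M\"obius energy in $H^{3/2}$, parametrized by arc-length, are analytic. By the inverse function theorem, the translates of the unit tangent depend holomorphically on finitely many of their Fourier coefficients, and these are entire functions of the shift. No higher derivatives are estimated. The original proof starts from the smoothness theorem of Blatt, Reiter and Schikorra. An appendix replaces this input by an elementary estimate, so that the only fact about the energy we need to quote is the formula for its first variation.
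\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A knot can take many shapes, and knot energies are designed to single out the good ones by making different strands repel each other. The best known example is due to O'Hara \cite{OH91}. It assigns to a regular closed curve $\gamma:\RZ\to\R^n$ the number
\[
\E(\gamma):=\iint_{(\RZ)^2}\left(\frac1{|\gamma(x)-\gamma(y)|^2}-\frac1{\mathcal D(x,y)^2}\right)|\gamma'(x)|\,|\gamma'(y)|\dd x\dd y,
\]
where $\mathcal D(x,y)$ is the length of the shorter arc joining $\gamma(x)$ and $\gamma(y)$. We call $\gamma$ a \emph{critical point} if $\delta\E(\gamma;h):=\frac{\mathrm d}{\mathrm dt}\big|_{t=0}\E(\gamma+th)$ vanishes for all $h\in C^\infty(\RZ,\R^n)$.

Freedman, He and Wang \cite{FHW94} discovered the M\"obius invariance of $\E$ and used it to show that local minimizers are of class $C^{1,1}$. He \cite{H00} improved this to $C^\infty$. General critical points were treated by Blatt, Reiter and Schikorra.

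\begin{thm}[\cite{BRS16}]\label{smooth}
A simple curve $\gamma\in H^{3/2}(\RZ,\R^n)$ that is parametrized by arc-length and critical for $\E$ is of class $C^\infty$.
\end{thm}

Starting from this result, Blatt and Vorderobermeier obtained the following theorem and its corollary, for which we give a new proof.

\begin{thm}[\cite{BV19}]\label{main}
A simple curve $\gamma\in H^{3/2}(\RZ,\R^n)$ that is parametrized by arc-length and critical for $\E$ is real analytic.
\end{thm}

\begin{cor}\label{maincor}
The same holds if the assumption $\gamma\in H^{3/2}$ is replaced by $\E(\gamma)<\infty$.
\end{cor}

The proof in \cite{BV19} bounds all derivatives of $\gamma$ recursively. It combines estimates for a bilinear Hilbert transform, the multivariate Fa\`a di Bruno formula and Cauchy's method of majorants. That method was later extended to other O'Hara energies \cite{V19} and to integral Menger curvature \cite{SV21}. Recently, Martino and Wang \cite{MW26} proved analyticity of the free arcs in two constrained problems for planar curves. Our argument uses the whole circle and does not address such local statements.

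We use none of the three tools just listed. Instead we write the Euler--Lagrange equation for the unit tangent $u=\gamma'$ as
\[
Lu=N(u),
\]
where $L$ is a Fourier multiplier of order one and $N$ is a holomorphic map from an open subset of $H^{5/6}$ to $L^2$. This takes only one estimate, for the square of a difference of two values of a function. Since $5/6<1$, the low Fourier modes of a solution near $u$ determine it holomorphically. Applied to the solutions $u(\cdot+t)$, this gives analyticity in $t$.

Several ideas are borrowed. Splitting a Fourier multiplier off the first variation goes back to He \cite{H00}. The view of $u$ as a fractional harmonic map into the sphere, and the bracket $q_w$ below, come from \cite{BRS16,BRS19}. Deriving analyticity from a symmetry and the implicit function theorem is Angenent's parameter trick \cite{A90}, and Hale and Raugel \cite{HR03} obtained regularity in time from finitely many determining modes. Analytic dependence on the curve has been used for knot energies to prove {\L}ojasiewicz--Simon inequalities \cite{B12b,DF25}.

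\subsubsection*{\textbf{Expos\'e of the proof.}}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:variation} we express the first variation through the unit tangent, and in Section~\ref{sec:decomp} we bring it into the form $Lu=N(u)$. Section~\ref{sec:proof} concludes the proof. Together with Theorem~\ref{smooth}, which \cite{BV19} also takes as given, these sections are a complete proof of Theorem~\ref{main}. All we use from Theorem~\ref{smooth} is that $u\in H^{5/6}$. Appendix~\ref{sec:initial} proves this directly, so that no earlier regularity theorem is needed.

\section{Preliminaries}\label{sec:prelim}

All functions are defined on $\RZ$, and $\|\cdot\|_p$ is the $L^p$-norm. For $\xi,\zeta\in\C^n$ we put $\xi\cdot\zeta:=\sum_i\xi_i\zeta_i$, without conjugation. We write $\tau_zf:=f(\cdot+z)$ and $\Delta_zf:=\tau_zf-f$. Constants $c,C>0$ may depend on $\gamma$.

\subsection{Fractional Sobolev spaces}
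The norm of $H^s$ is given by $\|f\|_{H^s}^2=\sum_k(1+k^2)^s|\hat f(k)|^2$. A function $f\in L^2$ lies in $H^{1/2}$ if and only if $\int_{-1/2}^{1/2}\|\Delta_zf\|_2^2\,z^{-2}\dd z<\infty$. In particular, $H^{1/2}\cap L^\infty$ is closed under products. We set
\[
X:=H^{5/6}(\RZ,\C^n)\subset C^0(\RZ,\C^n).
\]
Parseval's identity gives $\|\Delta_zv\|_2\le C|z|^{5/6}\|v\|_X$, and the embedding $X\subset C^{0,1/3}$ gives $\|\Delta_zv\|_\infty\le C|z|^{1/3}\|v\|_X$. Hence
\begin{equation}\label{eq:square}
\|\Delta_zv\cdot\Delta_zv\|_2\le C|z|^{7/6}\|v\|_X^2 .
\end{equation}

\subsection{Properties of holomorphic maps}
A map between open subsets of complex Banach spaces is holomorphic if it is complex Fr\'echet differentiable. Examples are bounded multilinear maps, inversion in a Banach algebra, and compositions of holomorphic maps. By Cauchy's estimates, an integral $\int F_w(v)\dd w$ of holomorphic maps is holomorphic if $\|F_w(v)\|$ is bounded, locally uniformly in $v$, by an integrable function of $w$. The inverse function theorem states that a holomorphic map with invertible derivative at a point has a holomorphic local inverse there. See \cite[Appendices A and B]{PT87} for background.

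\subsection{Averages and the main term $Q$}
Let $A_wf:=\int_0^1\tau_{tw}f\dd t$. This is a contraction on every $L^p$, and its adjoint is $A_{-w}$. We define
\begin{equation}\label{eq:q}
\begin{split}
q_w(f,g)&:=A_w(f\cdot g)-A_wf\cdot A_wg\\
&\phantom{:}=\frac12\iint_{[0,1]^2}(\tau_{sw}f-\tau_{tw}f)\cdot(\tau_{sw}g-\tau_{tw}g)\dd s\dd t
\end{split}
\end{equation}
and the measure $\mathrm d\mu:=w^{-2}\dd x\dd w$ on $\RZ\times\{0<|w|\le\frac12\}$. For real $f,g\in H^{1/2}$, Parseval's identity yields
\begin{equation}\label{eq:Q}
Q(f,g):=\int q_w(f,g)\dd\mu=\sum_{k\in\Z}\ell(k)\,\hat f(k)\cdot\hat g(-k),
\end{equation}
where $\ell(0)=0$ and, after substituting $t=|k|w$,
\begin{equation}\label{eq:ell}
\ell(k)=|k|\int_{-|k|/2}^{|k|/2}\left(1-\frac{\sin^2\pi t}{\pi^2t^2}\right)\frac{\mathrm dt}{t^2},
\qquad\text{so that}\quad c|k|\le\ell(k)\le C|k| .
\end{equation}
The Cauchy--Schwarz inequality gives $\int|q_w(f,g)|\dd\mu\le C\|f\|_{H^{1/2}}\|g\|_{H^{1/2}}$. We denote by $L$ the Fourier multiplier with symbol $\ell$.

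\section{The first variation of $\E$ in terms of the unit tangent}\label{sec:variation}

From now on $\gamma$ is as in Theorem~\ref{main} and $u:=\gamma'$. Thus $u\in H^{1/2}$ and $|u|=1$ almost everywhere. For $0<|w|\le\frac12$ we put
\[
m:=A_wu=\frac{\Delta_w\gamma}{w},\qquad \rho:=|m|^{-4},\qquad\text{so that}\quad 1-|m|^2=q_w(u,u).
\]
If $I$ is the interval between $x$ and $x+w$, then \eqref{eq:q} shows that
\[
q_w(u,u)(x)\le\iint_{I^2}\frac{|u(y)-u(z)|^2}{|y-z|^2}\dd y\dd z ,
\]
which tends to $0$ uniformly in $x$ as $w\to0$. For $w\neq0$ the function $m$ is continuous, and it has no zeros because $\gamma$ is simple. We obtain the well-known bounds
\begin{equation}\label{eq:m}
c\le|m|\le1,\qquad 0\le|m|^{-2}-1\le\rho-1\le Cq_w(u,u).
\end{equation}

We quote the formula for the first variation from \cite[Theorem I]{BRS16}; for $C^{1,1}$ curves it is due to \cite{FHW94}. It holds for every simple curve $\gamma\in H^{3/2}$ parametrized by arc-length, critical or not, and every smooth $h$:
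\begin{equation}\label{eq:first}
\delta\E(\gamma;h)=2\lim_{\varepsilon\downarrow0}\int_{\varepsilon\le|w|\le\frac12}\int_{\RZ}\left(\gamma'\cdot h'-\frac{\Delta_w\gamma\cdot\Delta_wh}{|\Delta_w\gamma|^2}\right)\frac{\mathrm dx\dd w}{|\Delta_w\gamma|^2}.
\end{equation}

\begin{lem}\label{lem:weak}
There is a vector $\lambda\in\R^n$ such that
\begin{equation}\label{eq:weak}
\int\rho\,q_w(u,\phi)\dd\mu=\int_{\RZ}\lambda\cdot\phi\dd x
\end{equation}
for all real $\phi\in H^{1/2}\cap L^\infty$ with $u\cdot\phi=0$ almost everywhere.
\end{lem}

\begin{proof}
Let $\phi$ be smooth with mean zero, so that $\phi=h'$ for a smooth periodic $h$. With respect to $\mu$, the integrand in \eqref{eq:first} is $|m|^{-2}u\cdot\phi-\rho\,m\cdot A_w\phi$. We insert $m\cdot A_w\phi=A_w(u\cdot\phi)-q_w(u,\phi)$ and subtract $u\cdot\phi-A_w(u\cdot\phi)$, whose integral over $x$ is zero. Since $\gamma$ is critical, this gives
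\[
\int\Big(\rho\,q_w(u,\phi)+(|m|^{-2}-1)\,u\cdot\phi-(\rho-1)A_w(u\cdot\phi)\Big)\dd\mu=0 .
\]
The integral converges absolutely, because by \eqref{eq:m} the function $\rho$ is bounded and both $|m|^{-2}-1$ and $\rho-1$ lie in $L^1(\mu)$.

The identity extends to all $\phi\in H^{1/2}\cap L^\infty$ with mean zero. Indeed, the mollifications of $\phi$ converge in $H^{1/2}$, which handles the first term, and boundedly almost everywhere, which handles the other two.

If $u\cdot\phi=0$, only the first term remains. On the space of such $\phi$, the left-hand side of \eqref{eq:weak} is therefore a linear functional that vanishes on the kernel of $\phi\mapsto\int\phi\dd x\in\R^n$. Hence it factors through this map.
\end{proof}

\section{Decomposition of the Euler--Lagrange equation}\label{sec:decomp}

In this section we assume that $u\in X$. Let $U$ be the set of all $v\in X$ for which $|A_wv\cdot A_wv|$ is bounded away from zero on $\RZ\times\{0<|w|\le\frac12\}$. This set is open and translation invariant, and it contains $u$ by \eqref{eq:m}. With
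\[
\Phi(\xi):=\left(\frac1{\xi\cdot\xi}+\frac1{(\xi\cdot\xi)^2}\right)\xi,\qquad P_v\xi:=\xi-(v\cdot\xi)v,
\]
we define for $v\in U$
\begin{align*}
T(v)&:=\frac12\int_{-1/2}^{1/2}\iint_{[0,1]^2}\Delta_{(t-s)w}v\cdot\Delta_{(t-s)w}v\dd s\dd t\,\frac{\mathrm dw}{w^2},\\
R(v)&:=\int_{-1/2}^{1/2}A_{-w}\big[q_w(v,v)\,\Phi(A_wv)\big]\frac{\mathrm dw}{w^2},\\
N(v)&:=T(v)\,v+P_v\big(R(v)+\lambda\big).
\end{align*}

\begin{lem}\label{lem:N}
The map $N:U\to L^2$ is holomorphic and commutes with translations.
\end{lem}

\begin{proof}
For fixed $w$, the integrands of $T$ and $R$ are holomorphic in $v$, since they are composed of bounded multilinear maps and inversion in $C^0(\RZ,\C)$. The function $\Phi(A_wv)$ is bounded, uniformly in $(x,w)$ and locally uniformly in $v$. By \eqref{eq:square} and \eqref{eq:q}, both integrands thus have $L^2$-norm $O(|w|^{7/6-2})$, locally uniformly in $v$. This bound is integrable, so $T$ and $R$ are holomorphic with values in $L^2$. As $X\subset C^0$, so is $N$. Every operation involved commutes with translations.
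\end{proof}

\begin{lem}\label{lem:eq}
We have $Lu=N(u)$, that is, $\ell(k)\hat u(k)=\widehat{N(u)}(k)$ for all $k\in\Z$.
\end{lem}

\begin{proof}
Let $\psi\in C^\infty(\RZ,\R^n)$. We split $\psi=\eta u+\phi$, where $\eta:=u\cdot\psi$ and $\phi:=P_u\psi$ lie in $H^{1/2}\cap L^\infty$.

Since $|u|=1$, we have
\[
\big(u(y)-u(z)\big)\cdot\big(\eta(y)u(y)-\eta(z)u(z)\big)=\tfrac12\big(\eta(y)+\eta(z)\big)|u(y)-u(z)|^2 .
\]
We insert this into \eqref{eq:q}, use the symmetry in $s$ and $t$, and substitute $x\mapsto x-sw$. This gives
\[
Q(u,\eta u)=\int\eta\,T(u)\dd x=\int T(u)\,u\cdot\psi\dd x .
\]

Since $u\cdot\phi=0$, we have $q_w(u,\phi)=-m\cdot A_w\phi$. Moreover,
\[
(\rho-1)m=(1-|m|^2)\Phi(m)=q_w(u,u)\,\Phi(A_wu).
\]
Lemma~\ref{lem:weak} therefore yields
\[
Q(u,\phi)=\int\lambda\cdot\phi\dd x+\int(\rho-1)\,m\cdot A_w\phi\dd\mu=\int P_u\big(\lambda+R(u)\big)\cdot\psi\dd x .
\]
Adding the two identities, we get $Q(u,\psi)=\int N(u)\cdot\psi\dd x$. The claim follows from \eqref{eq:Q}.
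\end{proof}

\section{Proof of the main theorem by the inverse function theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $u\in X$, by Theorem~\ref{smooth} or, independently of it, by Theorem~\ref{thm:initial} below. For $M\ge1$ let $K$ be the Fourier multiplier with symbol $1/\ell(k)$ for $|k|>M$ and $0$ for $|k|\le M$. By \eqref{eq:ell},
\[
\|K\|_{L^2\to X}\le CM^{-1/6}.
\]
We fix $M$ so large that $\|K\circ DN(u)\|_{X\to X}<1$, and define
\[
G:U\to X,\qquad G(v):=v-KN(v).
\]
By Lemma~\ref{lem:N}, $G$ is holomorphic and commutes with translations. Its derivative at $u$ is invertible by the Neumann series. So the restriction of $G$ to a neighborhood $U_0$ of $u$ has a holomorphic inverse $G^{-1}$, defined on a neighborhood of $G(u)$.

By Lemma~\ref{lem:eq}, $G(u)$ is the trigonometric polynomial
\[
p(x):=\sum_{|k|\le M}\hat u(k)e^{2\pi ikx}.
\]
Translation is continuous in $X$. For small real $t$ we thus have $\tau_tu\in U_0$ and $G(\tau_tu)=\tau_tp$, that is,
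\[
\tau_tu=G^{-1}(\tau_tp).
\]
The map $t\mapsto\tau_tp\in X$ extends to an entire function, so the right-hand side is holomorphic in a complex disc around $t=0$. Evaluation at a point $x$ is a bounded linear map on $X$. Hence $t\mapsto u(x+t)$ is analytic near $0$ for every $x$. So $u$ is analytic, and so is $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
We only need the easy half of the characterization of finite energy in \cite{B12a}. Since $|m|^{-2}-1\ge1-|m|^2=q_w(u,u)$, we have
\[
\E(\gamma)=\int(|m|^{-2}-1)\dd\mu\ge\sum_k\ell(k)|\hat u(k)|^2 .
\]
Hence $\gamma\in H^{3/2}$, and Theorem~\ref{main} applies.
\end{proof}

\appendix

\section{Initial regularity of the unit tangent}\label{sec:initial}

This appendix is needed only to avoid Theorem~\ref{smooth}. It relies on Sections~\ref{sec:prelim} and~\ref{sec:variation} alone.

\begin{thm}\label{thm:initial}
If $\gamma$ satisfies the assumptions of Theorem~\ref{main}, then $u=\gamma'\in H^{5/6}$.
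\end{thm}

We test \eqref{eq:weak} with $\Omega u$ for an antisymmetric matrix $\Omega$. This is the conservation law behind H\'elein's theorem on harmonic maps into spheres \cite{H90}; see \cite{DR11,MS18} for half-harmonic maps. Like Chang, Wang and Yang \cite{CWY99} in the local case, we estimate an oscillation rather than the energy. We build $\Omega$ from one dyadic block of $u$ and the average of $u$ at the same scale. Then H\"older's inequality suffices, and no commutator estimates are needed.

For $j\ge0$ let $\psi_j$ be the part of the Fourier series of $u$ with $2^j\le|k|<2^{j+1}$. We put
\[
b_j:=\|\psi_j\|_2,\qquad\omega(r):=\sup_{|z|\le r}\|\Delta_zu\|_2,\qquad\varepsilon_j:=2^{j/2}\omega(2^{-j}).
\]
Since $u\in H^{1/2}$ and $\omega(r)^2\le Cr\sum_k\min(1,|k|r)\,|k|\,|\hat u(k)|^2$, dominated convergence gives $\varepsilon_j\to0$.

\begin{lem}\label{lem:block}
For all $j\ge0$ and $r:=2^{-j}$ we have
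\[
b_j\le Cr+Cr\int_0^{1/2}\omega(w)\min\Big(1,\frac{\varepsilon_jw}r\Big)\frac{\mathrm dw}{w^2}.
\]
\end{lem}

\begin{proof}
Write $\psi:=\psi_j$ and $a:=A_ru$. Then $|a|\le1$ and $a'=\Delta_ru/r$, so
\begin{equation}\label{eq:a}
\|a-u\|_2\le\omega(r),\qquad\|\Delta_za\|_2\le\omega(r)|z|/r .
\end{equation}
The Cauchy--Schwarz inequality for the Fourier series of $\psi$ gives
\begin{equation}\label{eq:psi}
\|\psi\|_\infty\le Cb_jr^{-1/2},\qquad\|\Delta_z\psi\|_\infty\le Cb_jr^{-1/2}\min(1,|z|/r).
\end{equation}
As $\omega$ is increasing and subadditive, $\omega(w)\min(1,w/r)\le2\omega(r)w/r$ for $w>0$. Hence
\begin{equation}\label{eq:mixed}
\omega(w)\,\|\Delta_z\psi\|_\infty\le Cb_j\varepsilon_jw/r\qquad\text{for }|z|\le w .
\end{equation}

Let $\Omega:=\psi a^\top-a\psi^\top$ and $\phi:=\Omega u$. Then $\phi\in H^{1/2}\cap L^\infty$, $u\cdot\phi=0$ and $|\phi|\le2|\psi|$. Lemma~\ref{lem:weak} gives
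\begin{equation}\label{eq:tested}
Q(u,\psi)=\int\lambda\cdot\phi\dd x-\int\rho\,q_w(u,\phi-\psi)\dd\mu-\int(\rho-1)\,q_w(u,\psi)\dd\mu .
\end{equation}
The left-hand side is at least $cb_j^2/r$ by \eqref{eq:Q} and \eqref{eq:ell}. The first term on the right is at most $Cb_j$. Since $\rho$ is bounded, it remains to show that
\begin{equation}\label{eq:goal}
\|q_w(u,\phi-\psi)\|_1+\|(\rho-1)\,q_w(u,\psi)\|_1\le Cb_j\,\omega(|w|)\min(1,\varepsilon_j|w|/r).
\end{equation}

We begin with the first summand. In $\Delta_z\phi=(\tau_z\Omega)\Delta_zu+(\Delta_z\Omega)u$, the first term is orthogonal to $\Delta_zu$, because $\Omega$ is antisymmetric. The second term is
\begin{align*}
(\Delta_z\Omega)u&=(a\cdot u)\Delta_z\psi-(\Delta_z\psi\cdot u)a+(\Delta_za\cdot u)\tau_z\psi-(\tau_z\psi\cdot u)\Delta_za\\
&=\Delta_z\psi-(\Delta_z\psi\cdot u)u+e,
\end{align*}
where $|e|\le2|a-u|\,|\Delta_z\psi|+2|\Delta_za|\,|\tau_z\psi|$. Using $u\cdot\Delta_zu=-\frac12|\Delta_zu|^2$, we obtain
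\[
|\Delta_zu\cdot\Delta_z(\phi-\psi)|\le2|\Delta_zu|\,F_z,\qquad
F_z:=\big(|\Delta_zu|+|a-u|\big)|\Delta_z\psi|+|\Delta_za|\,|\tau_z\psi| .
\]
Since $u$ and $a$ are bounded by $1$, we have $\|F_z\|_2\le Cb_j$. By \eqref{eq:a}--\eqref{eq:mixed}, we also have $\|F_z\|_2\le Cb_j\varepsilon_j|z|/r$. Now \eqref{eq:q} and the Cauchy--Schwarz inequality, applied with $z=(s-t)w$, bound the first summand of \eqref{eq:goal} as required.

The second summand is at most $C\|q_w(u,\psi)\|_1\le Cb_j\,\omega(|w|)$. By \eqref{eq:m} and \eqref{eq:mixed}, it is also at most
\[
C\|q_w(u,u)\|_1\|q_w(u,\psi)\|_\infty\le C\omega(|w|)^2\sup_{|z|\le|w|}\|\Delta_z\psi\|_\infty\le Cb_j\,\omega(|w|)\,\varepsilon_j|w|/r .
\]
This proves \eqref{eq:goal}. The lemma is trivial if $b_j=0$, and otherwise follows by multiplying \eqref{eq:tested} by $r/b_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:initial}]
For $\theta>0$ let $\beta(w):=w^{7/8}+\theta w^{1/2}$ and $S:=\sup_jb_j/\beta(2^{-j})$. This supremum is finite because $u\in H^{1/2}$. All constants below are independent of $\theta$. Summing geometric series, we find
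\[
\omega(w)\le C\sum_{i\ge0}\min(1,2^iw)\,b_i\le CS\beta(w).
\]
For $0<\sigma<1$ we have
\[
r\int_0^\infty w^\sigma\min\Big(1,\frac{\varepsilon w}r\Big)\frac{\mathrm dw}{w^2}=\frac{\varepsilon^{1-\sigma}r^\sigma}{\sigma(1-\sigma)} .
\]
With $\sigma=\frac78$ and $\sigma=\frac12$, Lemma~\ref{lem:block} therefore gives
\[
\frac{b_j}{\beta(2^{-j})}\le C+C\big(\varepsilon_j^{1/8}+\varepsilon_j^{1/2}\big)S .
\]
Since $\varepsilon_j\to0$, there is a $J$, independent of $\theta$, such that the coefficient of $S$ is at most $\frac12$ for $j\ge J$. For $j<J$ the left-hand side is at most $2^J$, because $b_j\le1$. Hence $S\le C+2^J+\frac12S$, and $S$ is bounded independently of $\theta$. Letting $\theta\downarrow0$, we obtain $b_j\le C2^{-7j/8}$. As $\frac78>\frac56$, it follows that $u\in H^{5/6}$.
\end{proof}

\end{document}
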